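\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\bw}{\bar{\omega}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\convdis}{\overset{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Simply generated unrooted plane trees with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

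\begin{document}

\begin{abstract}
Ramzews and Stufler approximated simply generated unrooted plane trees by planted trees with a small tree attached. They obtained an exponentially small error when the weights have positive radius of convergence, and conjectured that this assumption is superfluous. We disprove the conjecture and characterise the weight sequences that satisfy it. For all weights, the approximation holds with error at most $3/n+O(n^{-2})$ once three explicit trees receive additional mass, and the constant $3$ is optimal. For positive radius of convergence we determine the optimal exponential rate, and we show that the error disappears entirely if the attached tree may be large on a rare event.
\end{abstract}

\maketitle

\section{Introduction}

A simply generated tree is a planted plane tree drawn with probability proportional to a product of weights, one for each vertex and determined by its outdegree. Janson's survey \cite{J} develops the theory for arbitrary weights. If their generating series has positive radius of convergence, the model is a conditioned Galton--Watson tree. Otherwise the weights are called \emph{superexponential}, a case studied in detail by Janson, Jonsson and Stef\'ansson \cite{JJS}.

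An \emph{unrooted plane tree} is an unlabelled tree with a cyclic order of the edges around each vertex. Ramzews and Stufler \cite[Thm.~2.2]{RS} proved that for positive radius of convergence the simply generated unrooted plane tree with $n$ vertices is within total variation distance $Ce^{-cn}$ of a planted simply generated tree with a stochastically bounded tree attached to its root. They conjectured that the same holds for superexponential weights \cite[Rem.~3.3]{RS}.

The conjecture is false. The star has $n-1$ rotational symmetries, so forgetting the root increases its relative weight by a factor $n-1$, and for superexponential weights this may change the typical shape. For the weights $k!$, the unrooted tree is a star with probability tending to $1$, whereas for the planted tree the limit is $1/e$. Our main result shows that the star, the path and the symmetric double star are the only obstructions, uniformly over all weights. From this we obtain necessary and sufficient conditions for the approximation to hold with vanishing, exponentially small, or zero error. We also determine the best error in the setting of \cite{RS}.

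Unrooted plane trees of fixed diameter were studied by Wang \cite{W}, and labelled unrooted simply generated trees by Berzunza Ojeda and Janson \cite{BJ}. Stufler \cite{S1,S2} compared rooted and unrooted unordered trees. We take from \cite{RS} the splitting of a tree at an edge and the decomposition of a symmetric tree at its centre. The enumeration formulas we use are known: see Tutte \cite{T} for trees with given degrees, and Bousquet-M\'elou and Krattenthaler \cite{BK} for those fixed by a rotation. The main new step is an estimate of these numbers that is uniform over all degree sequences. It replaces the comparison of radii of convergence in \cite{RS}.

\section*{Outline of the paper}

Section~\ref{sec:main} states the main theorems and Section~\ref{sec:strategy} the lemmas behind them. Section~\ref{sec:app} contains applications, including the counterexamples. Section~\ref{sec:pre} collects combinatorial background. The main results are proved in Section~\ref{sec:proof} and the applications in Section~\ref{sec:proofapp}.

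\section*{Notation}

We write $\dtv$ for the total variation distance, $\convdis$ for convergence in distribution, $\varphi$ for Euler's totient function, and $x_+=\max(x,0)$. The number of vertices of a tree $U$ is $|U|$, and $L(U)$ is its number of vertices of degree one. For a finitely supported sequence $\bm=(m_k)$ of non-negative integers we put $M(\bm)=(\sum_k m_k)!/\prod_k m_k!$. An \emph{absolute} constant depends neither on $n$ nor on the weights.

\section{Main results}\label{sec:main}

Let $(\omega_k)_{k\ge0}$ be non-negative weights with $\omega_0>0$ and $\omega_k>0$ for some $k\ge2$. Let $s=\gcd\{k:\omega_k>0\}$, and let $\rho_\Phi\in[0,\infty]$ be the radius of convergence of $\Phi(z)=\sum_k\omega_kz^k$. A planted plane tree or ordered forest $F$ has weight $\omega(F)=\prod_v\omega_{\deg^+(v)}$. We let $t_m$ be the total weight of the planted plane trees with $m$ vertices, and $\cT_m$ one of them drawn with probability proportional to its weight.

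Let $\scU_n$ be the set of unrooted plane trees with $n$ vertices. A tree $U\in\scU_n$ has weight $\bw(U)=\prod_v\omega_{\deg(v)-1}$, and $a(U)$ denotes its number of orientation-preserving automorphisms. The tree $\cU_n$ is drawn from $\scU_n$ with probability proportional to $\bw$. We only consider $n\ge5$ for which this is possible. These satisfy $n\equiv2\bmod s$, and all large $n$ in this class qualify.

For planted trees $T,T'$, let $[T,T']$ be the unrooted tree obtained by joining their roots with an edge. An \emph{attachment} is a random planted plane tree $\cV_n$, independent of $(\cT_m)_m$, whose size $K_n=|\cV_n|$ satisfies $t_{n-K_n}>0$. It defines the tree
\[
\cS_n=[\cT_{n-K_n},\cV_n].
\]
If $\rho_\Phi>0$, let $\cT$ be the Galton--Watson tree with offspring law $\omega_k\tau^k/\Phi(\tau)$, where $\tau>0$ minimises $\Phi(\tau)/\tau$. If $\rho_\Phi=0$, let $\cT$ be a single vertex. The theorem of \cite{RS} states that for $\rho_\Phi>0$ there are attachments and constants $C,c>0$ with
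\begin{equation}\label{eq:RS}
\cV_n\convdis\cT\qquad\text{and}\qquad\dtv(\cU_n,\cS_n)\le Ce^{-cn}.
\end{equation}

The attachment used there arises as follows. Draw a pair $(T,T')$ with $|T|+|T'|=n$ with probability proportional to $\omega(T)\omega(T')$, and put $\cT_n^*=[T,T']$. Let $\cV_n$ be distributed like the smaller of the two trees (the first in case of a tie). We call this attachment \emph{canonical}. It satisfies $K_n\le n/2$, its tree $\cS_n$ is distributed like $\cT_n^*$, and its error is
\[
\Delta_n=\dtv(\cU_n,\cT_n^*).
\]
Each $U$ arises from $2(n-1)/a(U)$ pairs. Hence
\begin{equation}\label{eq:bias}
\PP(\cT_n^*=U)=\frac{\bw(U)}{a(U)Z_n},\qquad \PP(\cU_n=U)=\frac{a(U)}{R_n}\,\PP(\cT_n^*=U),
\end{equation}
where, with $Z_{n,d}=\sum_{U:\,d\mid a(U)}\bw(U)/a(U)$,
\[
Z_n=Z_{n,1}=\frac{[z^{n-2}]\Phi(z)^n}{n(n-1)},\qquad R_n=\EE[a(\cT_n^*)]=\frac1{Z_n}\sum_{d\ge1}\varphi(d)Z_{n,d}.
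\]
The numbers $Z_{n,d}$ are given explicitly in \eqref{eq:Znd}.

We call three trees \emph{exceptional}: the star, the path, and, for even $n$, the \emph{double star} with two adjacent vertices of degree $n/2$. They have $n-1$, $2$ and $2$ automorphisms. With the convention $\omega_{n/2-1}=0$ for odd $n$, put
\[
p_n=\frac{\omega_0^{n-1}\omega_{n-2}}{(n-1)Z_n},\qquad q_n=\frac{\omega_0^2\omega_1^{n-2}+\omega_0^{n-2}\omega_{n/2-1}^2}{2Z_n},\qquad r_n=1-p_n-q_n.
\]
Thus $\cT_n^*$ is the star with probability $p_n$, and another exceptional tree with probability $q_n$. Let $\cM_n$ be the mixture of $\cT_n^*$, the star, the path and the double star with probabilities proportional to
\[
Z_n,\qquad \tfrac{n-2}{n-1}\,\omega_0^{n-1}\omega_{n-2},\qquad \tfrac12\omega_0^2\omega_1^{n-2},\qquad\tfrac12\omega_0^{n-2}\omega_{n/2-1}^2 .
\]

Our first theorem makes no assumption on $\rho_\Phi$.

\begin{theorem}\label{te:all}
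There are absolute constants $C,n_0$ such that the following holds for every weight sequence.
\begin{enumerate}
\item For all $n$,
\[
\dtv(\cU_n,\cM_n)\le\frac3n+\frac C{n^2}.
\]
For some weight sequence, $\limsup_n n\,\dtv(\cU_n,\cM_n)=3$.
\item For $n\ge n_0$ we have $\mu_n/10\le\Delta_n\le\mu_n$, where
\[
\mu_n=\min\{R_n-1,\ 1-p_n,\ np_n+1-q_n\}.
\]
\end{enumerate}
\end{theorem}

Consequently, a property that holds with high probability for $\cT_n^*$ also holds for $\cU_n$, provided the exceptional trees share it. The second theorem decides the conjecture for each weight sequence.

\begin{theorem}\label{te:class}
Consider any weight sequence.
\begin{enumerate}
\item There are attachments with $\cV_n\convdis\cT$ and $\dtv(\cU_n,\cS_n)=0$ for all $n$ if and only if $np_n+q_n\to0$. This is the case whenever $\rho_\Phi>0$.
\item There are attachments satisfying \eqref{eq:RS} if and only if for some $c>0$
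\begin{equation}\label{eq:crit2}
\min\{np_n+q_n,\ e^{cn}(1-p_n),\ np_n+e^{cn}r_n\}\to0.
\end{equation}
\item Any attachments of stochastically bounded size satisfy $\dtv(\cU_n,\cS_n)\ge\Delta_n-o(1)$. There are such attachments with $\dtv(\cU_n,\cS_n)\to0$ if and only if
\begin{equation}\label{eq:crit3}
\min\{np_n+q_n,\ 1-p_n,\ np_n+1-q_n\}\to0.
\end{equation}
\end{enumerate}
\end{theorem}

The attachment in part (1) has $n-1$ vertices on a rare event. Our third theorem shows that large attachments are necessary for this: subject to $K_n\le n/2$, the canonical one is optimal. For $\rho_\Phi>0$ and $d\ge1$ put
\[
\theta_d=\inf_{t>0}\Big(\sum_{k\ge0}(\omega_kt^{k-1})^d\Big)^{1/d}.
\]
Let $d(n)$ be the least $d\ge2$ with $Z_{n,d}>0$. If there is none, then $\Delta_n=0$.

\begin{theorem}\label{te:rate}
Suppose that $\rho_\Phi>0$. Fix $d\ge2$ and let $n\to\infty$ with $d(n)=d$. Then
\[
\Delta_n\sim(d-1)\frac{Z_{n,d}}{Z_n}=\Big(\frac{\theta_d}{\theta_1}\Big)^{n+o(n)},
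\]
and any attachments with $K_n\le n/2$ satisfy $\dtv(\cU_n,\cS_n)\ge(1-o(1))\Delta_n$.

For large $n$ we have $d(n)=2$, unless $s$ is even and $n\equiv s+2\bmod 2s$. Taken over all $n$, we have $\limsup_n\Delta_n^{1/n}=\theta_2/\theta_1<1$.
\end{theorem}

\section{Proof strategy}\label{sec:strategy}

A \emph{degree class} is the set of all trees in $\scU_n$ with a given multiset of degrees. The weight $\bw$ is constant on each class, and each exceptional tree forms a class of its own. Our key lemma concerns the remaining classes and does not involve weights.

\begin{lemma}\label{le:class}
There is an absolute constant $C$ such that, with $\eta_n=3/n+C/n^2$, every degree class $\scD\subset\scU_n$ without an exceptional tree satisfies
\[
|\scD|\le(1+\eta_n)\sum_{U\in\scD}\frac1{a(U)}.
\]
\end{lemma}

Let $\varepsilon_n$ be the contribution of the non-exceptional trees to $\EE[a(\cT_n^*)-1]$. Summing Lemma~\ref{le:class} over the classes gives
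\begin{equation}\label{eq:R}
R_n=1+(n-2)p_n+q_n+\varepsilon_n,\qquad0\le\varepsilon_n\le\eta_nr_n,\qquad\PP(a(\cT_n^*)=1)\ge(1-\eta_n)r_n.
\end{equation}
This yields Theorem~\ref{te:all}. The next two lemmas give the two directions of Theorem~\ref{te:class}.

\begin{lemma}\label{le:repair}
For $1\le b\le R_n$ there is an attachment that agrees with the canonical one with probability at least $b/R_n$ and satisfies $\dtv(\cU_n,\cS_n)\le\PP(a(\cT_n^*)<b)$.
\end{lemma}

\begin{lemma}\label{le:leaves}
If $\rho_\Phi=0$, then $\PP(L(\cT_n^*)\le(1-\delta)n)=O(e^{-An})$ for all $\delta,A>0$.
\end{lemma}

Lemma~\ref{le:leaves} is a quantitative form of the law of large numbers for leaves in \cite[Thm.~7.11]{J}. The canonical attachment has $\PP(K_n=1)=\EE[L(\cT_n^*)]/(n-1)$, so it converges in distribution to $\cT$ if $\rho_\Phi=0$, as noted in \cite[Rem.~3.3]{RS}. For $\rho_\Phi>0$ the same convergence is \cite[Lem.~3.2]{RS}. Theorem~\ref{te:rate} relies on the following growth rates.

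\begin{lemma}\label{le:growth}
Suppose that $\rho_\Phi>0$ and fix $d\ge1$. Then $0<\theta_{d+1}<\theta_d$. Both $\sum_{i\ge d}\varphi(i)Z_{n,i}$ and $\max_{U\in\scU_n}\bw(U)$ are at most $\theta_d^{\,n+o(n)}$. Along those $n$ with $Z_{n,d}>0$ we have $Z_{n,d}=\theta_d^{\,n+o(n)}$.
\end{lemma}

\section{Applications}\label{sec:app}

\subsection{A phase transition}

For regular superexponential weights, the approximation breaks down when $\omega_k/\omega_{k-1}$ reaches $k/\log k$.

\begin{theorem}\label{te:phase}
Suppose that all weights are positive, $\omega_0=\omega_1=1$, and
\[
k\,\omega_{k-1}/\omega_k=\beta\log k+\gamma+o(1),
\]
where either $\beta>0$, or $\beta=0<\gamma$. Then $p_n\sim e^{-\gamma}n^{-\beta}$, $q_n\to0$, and
\[
\lim_{n\to\infty}\Delta_n=\begin{cases}0,&\beta>1,\\ 1/(1+e^\gamma),&\beta=1,\\ 1,&0<\beta<1,\\ 1-e^{-\gamma},&\beta=0.\end{cases}
\]
For $\beta<1$, the tree $\cU_n$ is the star with probability tending to $1$.
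\end{theorem}

By Theorem~\ref{te:class}(3), every case with $\beta\le1$ disproves the conjecture, whichever attachment is used. In particular, for $0<\beta<1$ the two models are asymptotically singular.

\subsection{Powers of factorials}

For the weights studied in \cite{JJS} we obtain the following.

\begin{corollary}\label{co:fact}
Let $\omega_k=(k!)^\alpha$ with $\alpha>0$.
\begin{enumerate}
\item If $\alpha<1$, then \eqref{eq:RS} holds with zero error, although $\Delta_n\ge\exp(-O(n^{1-\alpha}))$.
\item If $\alpha=1$, then $\Delta_n\to1-1/e$ and \eqref{eq:RS} fails.
\item If $\alpha>1$, then $\Delta_n=\Theta(n^{1-\alpha})$ and \eqref{eq:RS} fails.
\end{enumerate}
\end{corollary}

\subsection{Growth conditions and uniform trees}

No bound on the growth of the weights that is weaker than $\rho_\Phi>0$ implies the approximation.

\begin{corollary}\label{co:growth}
If $1\le g(k)\to\infty$, then there are weights with $1\le\omega_k\le g(k)^k$ and $\limsup_n\Delta_n=1$.
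\end{corollary}

In the uniform case the error has a closed form.

\begin{corollary}\label{co:unif}
If $\omega_k=1$ for all $k$, then $\Delta_n\sim2^{3/2}\,n\,2^{-n}$.
\end{corollary}

\section{Preliminaries}\label{sec:pre}

\subsection{Forests and partition functions}

Let $\scF_{m,j}$ be the set of ordered forests of $j$ planted plane trees with $m$ vertices in total. If $\sum_km_k=m$ and $\sum_kkm_k=m-j$, then by the cycle lemma \cite[Thm.~5.3.10]{St} exactly
\begin{equation}\label{eq:cycle}
\frac jm\,M(\bm)
\end{equation}
of these forests have $m_k$ vertices of outdegree $k$ for all $k$. The case $j=2$ gives the formula for $Z_n$ above.

If $\rho_\Phi>0$, then $t_m^{1/m}\to\inf_{t>0}\Phi(t)/t$ as $m\equiv1\bmod s$ tends to infinity \cite[Thm.~18.6]{J}. Let $t_m^{(d)}$ and $\Phi_d$ be the analogues of $t_m$ and $\Phi$ for the weights $(\omega_k^d)_k$. Applied to these weights, the result reads
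\begin{equation}\label{eq:janson}
t_m^{(d)}=\theta_d^{\,dm+o(m)},\qquad m\equiv1\bmod s.
\end{equation}

The numbers $\deg(v)-1$, taken over the non-leaves of a tree in $\scU_n$, form a partition of $n-2$. Every partition arises in this way, for instance from a caterpillar. By Schur's theorem, every large multiple of $s$ is a sum of indices of positive weight. Hence:
\begin{itemize}
\item[(S)] For fixed $k\ge1$ with $\omega_k>0$, every large multiple of $s$ is a sum of copies of $k$ and a bounded number of bounded indices of positive weight.
\end{itemize}
We also use the bound $|\scU_n|\le4^n$.

\subsection{Symmetries}

An automorphism that fixes a directed edge is the identity. Every tree in $\scU_n$ has a unique \emph{centroid}. This is either an edge that splits it into two parts of equal size, or a vertex all of whose branches have fewer than $n/2$ vertices. In the first case $a(U)=2$ if the parts are equal as planted trees, and $a(U)=1$ otherwise. In the second case the automorphisms are the cyclic shifts that preserve the sequence of branches. In particular $a(U)\le n-1$.

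For $d\ge2$, trees with $d\mid a(U)$ can therefore exist only in two mutually exclusive cases.
\begin{itemize}
\item \emph{Edge case:} $d=2$ and $n=2m$. We only allow $j=1$ and put $c_1=1$. For $F_1,F_2\in\scF_{m,1}$ the tree $[F_1,F_2]$ was defined above.
\item \emph{Vertex case:} $n=dm+1$. For $j\ge1$ put $c_j=\omega_{jd-1}$. For $F_1,\dots,F_d\in\scF_{m,j}$, let $[F_1,\dots,F_d]$ be obtained by joining the $jd$ roots, in order, to a new vertex.
\end{itemize}
In both cases the new edge or vertex is the centroid, and the weight is $c_j\prod_i\omega(F_i)$. We have $d\mid a(U)$ if and only if $U=[F,\dots,F]$ for some $j$ and $F\in\scF_{m,j}$. Then $U$ determines $j$ and $\omega(F)$, and there are $jd/a(U)$ choices for $F$. So for every function $G$,
\begin{equation}\label{eq:orbit}
\sum_{U:\,d\mid a(U)}\frac{G(U)}{a(U)}=\sum_j\frac1{jd}\sum_{F\in\scF_{m,j}}G([F,\dots,F]).
\end{equation}
Together with \eqref{eq:cycle}, this gives in the edge and vertex case, respectively,
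\begin{equation}\label{eq:Znd}
Z_{n,2}=\frac{t_m^{(2)}}2=\frac{[z^{m-1}]\Phi_2(z)^m}n,\qquad Z_{n,d}=\frac1{n-1}\sum_{j\ge1}\omega_{jd-1}[z^{m-j}]\Phi_d(z)^m.
\end{equation}

\subsection{The law induced by an attachment}

Cutting $U$ at a directed edge $e$ writes it as $[T,V_e]$, where $V_e$ is the part at the head of $e$. Each pair arises from exactly $a(U)$ directed edges. Hence for any attachment and $\bw(U)>0$,
\begin{equation}\label{eq:law}
\PP(\cS_n=U)=\frac{\bw(U)}{a(U)}\sum_e\psi(V_e),\qquad\psi(V)=\frac{\PP(\cV_n=V)}{\omega(V)\,t_{n-|V|}}.
\end{equation}
Taking a single vertex as the attachment, we obtain
\begin{equation}\label{eq:leaf}
\omega_0t_{n-1}=Z_n\,\EE[L(\cT_n^*)],\qquad\PP(\cS_n=U\mid K_n=1)=\frac{L(U)}{\EE[L(\cT_n^*)]}\,\PP(\cT_n^*=U).
\end{equation}

\section{Proof of the main results}\label{sec:proof}

\subsection{Symmetric trees with given degrees (Proof of Lemma~\ref{le:class})}

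Let the trees of $\scD$ have $n_k$ vertices of degree $k+1$, and put $\bn=(n_k)$ and $z_d=\sum_{U\in\scD:\,d\mid a(U)}1/a(U)$. Then $|\scD|=\sum_d\varphi(d)z_d$, and \eqref{eq:cycle} gives $z_1=M(\bn)/(n(n-1))$. We have to show that $\sum_{d\ge2}\varphi(d)z_d/z_1\le\eta_n$.

Let $d\ge2$ with $z_d>0$, and apply \eqref{eq:orbit} and \eqref{eq:cycle}. In the edge case, $\bn=2\bm$ and $z_2=M(\bm)/n$. In the vertex case, $\bn$ equals $d\bm$ plus one in the coordinate $k=jd-1$. Reduction modulo $d$ shows that $\bn$ determines $k$ and $\bm$, so $z_d=M(\bm)/(n-1)$. Moreover $M(\bn)=M(d\bm)\,n/n_k$. Thus
\[
\frac{z_d}{z_1}=\kappa\,\frac{M(\bm)}{M(d\bm)},\qquad\kappa=\begin{cases}n-1&\text{in the edge case,}\\ n_k&\text{in the vertex case.}\end{cases}
\]
In both cases $n_0=dm_0$ and $m_0\ge1$. Put $\ell=\min(m_0,m-m_0)$. Then $\ell\ge1$, since $\scD$ does not consist of the star.

Write $M(\bm)=\binom m{m_0}M(\bm')$ with $\bm'=(m_1,m_2,\dots)$. As $M(d\bm')\ge M(\bm')$, we get
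\[
\frac{z_d}{z_1}\le\kappa f(\ell),\qquad\text{where}\qquad f(i)=\binom mi\Big/\binom{dm}{di}.
\]
We have $f(0)=1$ and
\begin{equation}\label{eq:f}
\frac{f(i+1)}{f(i)}=\prod_{u=1}^{d-1}\frac{di+u}{d(m-i)-u}.
\end{equation}
For $i+1\le m/2$ all factors are less than one. Hence $f(\ell)\le f(2)$ if $\ell\ge2$.

\emph{The case $d=2$.} Here $f(1)=1/(2m-1)$ and $f(2)=3/((2m-1)(2m-3))$. Suppose that $\ell=1$. If $m_0=1$, the trees have two leaves and $\scD$ consists of the path. If $m_0=m-1$ in the edge case, $\scD$ consists of the double star. So we are in the vertex case with three non-leaves, which gives $\kappa\le3$ and $z_2/z_1\le3/(n-2)$.

Suppose that $\ell\ge2$. In the edge case $\kappa f(2)=3/(n-3)$. In the vertex case $\kappa\le n-n_0\le n-4$, so $\kappa f(2)\le3/(n-2)$. Thus $z_2/z_1\le3/(n-3)$ in all cases.

\emph{The case $d\ge3$.} We are in the vertex case with $k\ge2$ and $m\ge2$, and $f(1)=1/\binom{n-2}{d-1}$. A tree has more leaves than vertices of degree at least three, so $n_k\le dm_0$. Also $n_k\le n-n_0=d(m-m_0)+1$. Hence $\kappa\le d+1$ if $\ell=1$.

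If $\ell\ge2$, then $m\ge4$ and $d\le(n-1)/4$. Keeping only the factor $u=1$ in \eqref{eq:f}, we get
\[
\kappa f(2)\le n\,\frac{d+1}{n-d-2}\,f(1)\le2(d+1)f(1).
\]
Therefore
\[
\sum_{d\ge3}\varphi(d)\frac{z_d}{z_1}\le\sum_{3\le d\le(n-1)/2}\frac{2d(d+1)}{\binom{n-2}{d-1}}=O(n^{-2}).
\]
Indeed, the terms with $d\le5$ are $O(n^{-2})$, and each of the others is at most $n^2/\binom{n-2}5$. \qed

\subsection{Correcting the canonical attachment (Proof of Lemma~\ref{le:repair})}

By \eqref{eq:bias}, the signed measure
\[
\nu(U)=\PP(\cU_n=U)-\frac b{R_n}\PP(\cT_n^*=U)=\frac{a(U)-b}{R_n}\,\PP(\cT_n^*=U)
\]
has total mass $1-b/R_n$. With probability $b/R_n$ we use the canonical attachment. Otherwise we draw $U$ with probability proportional to $\nu(U)_+$, remove a leaf, and let $\cV_n$ be the remainder, planted at the corner of the removed edge. Then $K_n=n-1$ and $\cS_n=U$.

The total mass of $\nu_+$ is at least $1-b/R_n$, so
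\[
\PP(\cS_n=U)-\PP(\cU_n=U)\le\nu(U)_+-\nu(U).
\]
The right-hand side vanishes if $a(U)\ge b$, and is at most $\PP(\cT_n^*=U)$ otherwise. \qed

\subsection{Leaves for superexponential weights (Proof of Lemma~\ref{le:leaves})}

We may assume that $\omega_0=1$. Let $b_r$ be the maximum of $\prod_i\omega_{k_i}$ over all partitions $(k_i)$ of $r$. By (S), $\liminf b_r^{1/r}\ge\omega_k^{1/k}$ along the multiples of $s$, for each $k\ge1$. As $\rho_\Phi=0$, it follows that $b_r^{1/r}\to\infty$ along these $r$.

Let $U$ have positive weight and at least $\delta n$ non-leaves. In its partition of $n-2$, at most $\delta n/2$ parts exceed $2/\delta$. The other parts have a sum $r\ge\delta n/2$ divisible by $s$. The product of their weights is at most $B^r$, where $B=\max_{k\le2/\delta}\omega_k\ge1$. Replacing them by an optimal partition of $r$ yields a tree $U'\in\scU_n$ with $\bw(U')\ge\bw(U)b_r/B^r$. Since $Z_n\ge\bw(U')/n$, we obtain
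\[
\PP(\cT_n^*=U)\le nB^r/b_r.
\]
This decays faster than any exponential in $n$, uniformly in $U$. Summing over at most $4^n$ trees completes the proof. \qed

\subsection{Growth rates (Proof of Lemma~\ref{le:growth})}

Put $x=x(t)=(\omega_kt^{k-1})_{k\ge0}$, so that $\theta_d=\inf_t\|x\|_d$. The function $t\mapsto\|x\|_d$ is positive and lower semicontinuous, and it tends to infinity as $t\to0$ and as $t\to\infty$. It is finite for $t<\rho_\Phi$ and infinite for $t>\rho_\Phi$. So the infimum is finite, positive and attained. At the minimiser $x$ has at least two non-zero entries, hence $\theta_{d+1}\le\|x\|_{d+1}<\theta_d$. By monotone convergence, the infimum does not change if we require $t<\rho_\Phi$.

Fix $t<\rho_\Phi$. Inserting $[z^h]\Phi_i(z)^m\le\Phi_i(t^i)^mt^{-ih}$ into \eqref{eq:Znd} and the formula for $Z_n$ gives
\[
Z_{n,i}\le t^2\|x\|_1\|x\|_i^{n-1}\le t^2\|x\|_1\|x\|_d^{n-1},\qquad i\ge d.
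\]
Also $\bw(U)=t^2\prod_vx_{\deg(v)-1}\le t^2\|x\|_d^n$. As $Z_{n,i}=0$ for $i\ge n$, the upper bounds follow by optimising over $t$.

For the lower bound we use \eqref{eq:janson}. If $d=1$, then $Z_n\ge\omega_0t_{n-1}/n$ by \eqref{eq:leaf}. In the edge case $Z_{n,2}=t_m^{(2)}/2$, and positivity forces $m\equiv1\bmod s$.

In the vertex case, positivity forces $\omega_{jd-1}>0$ for some $j$, and we fix the least such $j$. Then $s$ divides $jd-1$, so $\gcd(d,s)=1$. It also divides $d(m-j)=(n-2)-(jd-1)$, so it divides $m-j$. Restricting \eqref{eq:orbit} to forests whose first $j-1$ trees are single vertices gives
\begin{equation}\label{eq:lower}
Z_{n,d}\ge\frac{\omega_{jd-1}\,\omega_0^{d(j-1)}}{jd}\,t^{(d)}_{m-j+1}=\theta_d^{\,n+o(n)}.
\end{equation}
This completes the proof. \qed

\subsection{The approximation for all weights (Proof of Theorem~\ref{te:all})}

Write $a=a(\cT_n^*)$, and drop the index $n$ from $p,q,r,R,\varepsilon,\Delta$. By \eqref{eq:bias},
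\begin{equation}\label{eq:tv}
\Delta=\EE(1-a/R)_+=\EE(a/R-1)_+=1-\EE\min(1,a/R).
\end{equation}

(1) By \eqref{eq:R}, the four numbers defining $\cM_n$ have sum $Z_n(R-\varepsilon)$. The quantity $Z_n(R-\varepsilon)\PP(\cM_n=U)$ equals $\bw(U)$ for exceptional $U$ and $\bw(U)/a(U)$ otherwise. It is thus at most $\bw(U)=Z_nR\,\PP(\cU_n=U)$. Hence $\dtv(\cU_n,\cM_n)\le\varepsilon/R\le\eta_n$.

For sharpness let $k\ge3$ be odd and $n=3k+2$. Consider the class with three vertices of degree $k+1$. Its trees correspond to the unordered ways of splitting the $k-1$ leaves of the middle vertex between two sides. There are $(k+1)/2$ of them; one has two automorphisms and the others have one. If this class carries all the weight, then $R=(k+1)/k$ and
\[
\Delta=\frac{k-1}{k(k+1)}\sim\frac3n.
\]
Now take odd $3\le k_1<k_2<\cdots$ with $k_{i+1}>3k_i$, and weights supported on $\{0,k_1,k_2,\dots\}$. For $n=3k_i+2$ the exceptional trees have weight zero, so $\cM_n$ is distributed like $\cT_n^*$. All other classes of this size have at most two vertices of degree $k_i+1$. Choosing the $\omega_{k_i}$ successively large enough therefore gives $\Delta_n\sim3/n$ along these $n$.

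(2) Take $n_0\ge19$ such that $\eta_n\le1/2$ for $n\ge n_0$. The last expression in \eqref{eq:tv} gives $\Delta\le1-1/R\le R-1$. It also gives $\Delta\le1-p$, because the star has $n-1\ge R$ automorphisms. Finally,
\[
\Delta\le1-q\min(1,2/R)\le1-q+(R-2)_+\le1-q+np,
\]
by \eqref{eq:R} and $q+\varepsilon\le1$. So $\Delta\le\mu_n$.

For the lower bound, \eqref{eq:R} gives $\PP(a=1)\ge r/2$. We distinguish three cases.
\begin{itemize}
\item If $R\le3/2$, then $\PP(a=1)\ge2-R\ge1/2$. Hence $\Delta\ge\frac12(1-1/R)\ge(R-1)/3$.
\item If $R\ge3$, then $\Delta\ge(\PP(a=1)+q)/3\ge(1-p)/6$.
\item If $3/2<R<3$, then $\Delta\ge\PP(a=1)/3\ge r/6$. The star gives $\Delta\ge p(n-4)/3\ge(n+1)p/4$. Hence $np+1-q=(n+1)p+r\le10\Delta$. \qed
\end{itemize}

\subsection{The classification (Proof of Theorem~\ref{te:class})}

If $\rho_\Phi>0$, then $R_n\to1$ by Lemma~\ref{le:growth}. So $np_n+q_n\to0$ by \eqref{eq:R}, all three conditions hold, and $\Delta_n\to0$. It therefore suffices to prove necessity, and the inequality in (3), for $\rho_\Phi=0$.

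\emph{Sufficiency.} The canonical attachments converge to $\cT$. So do those of Lemma~\ref{le:repair}, as long as $b/R_n\to1$. If $np_n+q_n\to0$, then $R_n\to1$, and $b=1$ gives zero error. This is the claim in (1).

Under \eqref{eq:crit2}, we choose for each large $n$ according to the term that attains the minimum. For the first term we take $b=1$. For the second we take the canonical attachment, whose error is at most $1-p_n\le e^{-cn}$. For the third, \eqref{eq:R} gives $R_n\le2+o(1)$. We take $b=\min(2,R_n)$, and the error is at most $\PP(a(\cT_n^*)=1)\le r_n\le e^{-cn}$.

Finally, \eqref{eq:crit3} is equivalent to $\Delta_n\to0$, by Theorem~\ref{te:all}(2) and \eqref{eq:R}.

\emph{Necessity in (1) and (2).} Let $\rho_\Phi=0$ and $\cV_n\convdis\cT$, so that $\PP(K_n=1)\to1$. Let $b\in\{1,2\}$, and consider a subsequence with $\liminf R_n>b$. Choose $\delta>0$ such that $b/R_n\le1-3\delta$ eventually. Let $\cE_n$ be the set of trees with $a(U)=b$ and $L(U)\ge(1-\delta)n$. By \eqref{eq:leaf}, for large $n$ we have $\PP(\cS_n\in\cE_n)\ge(1-2\delta)\PP(\cT_n^*\in\cE_n)$. Comparing with \eqref{eq:bias} gives
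\begin{equation}\label{eq:nec}
\dtv(\cU_n,\cS_n)\ge\delta\,\PP(\cT_n^*\in\cE_n).
\end{equation}

Suppose that $np_n+q_n\not\to0$. Then such a subsequence exists for $b=1$. Fix $k>2/\delta$ with $\omega_k>0$. By (S), for large $n$ there is a non-exceptional class of positive weight with at most $\delta n$ non-leaves. By Lemma~\ref{le:class} it contains a tree with $a(U)=1$. So the right-hand side of \eqref{eq:nec} is positive, which proves (1).

Now suppose that the error is $O(e^{-c_0n})$. By \eqref{eq:nec} and Lemma~\ref{le:leaves}, $\PP(a(\cT_n^*)=b)=O(e^{-c_0n})$ along every subsequence with $\liminf R_n>b$. It suffices to verify \eqref{eq:crit2} with $c=c_0/2$ along subsequences on which $R_n\to R\in[1,\infty]$.
\begin{itemize}
\item If $R=1$, the first term tends to zero.
\item If $1<R\le2$, then $r_n=O(e^{-c_0n})$ by \eqref{eq:R}. Since $R_n\ge(n-1)p_n+2q_n=2+(n-3)p_n-2r_n$, we get $np_n\to0$. So the third term tends to zero.
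\item If $R>2$, then $r_n$ and $q_n$ are both $O(e^{-c_0n})$. So the second term tends to zero.
\end{itemize}

\emph{The inequality in (3).} Let $\rho_\Phi=0$ and $K_n$ be stochastically bounded. Let $\cE$ consist of those among the star and the double star that have $a(U)>R_n$. In $\Delta_n=\EE(a(\cT_n^*)/R_n-1)_+$, the non-exceptional trees contribute at most $\varepsilon_n$, and the path contributes $o(1)$ by Lemma~\ref{le:leaves}. Thus
\[
\PP(\cU_n\in\cE)-\PP(\cT_n^*\in\cE)\ge\Delta_n-o(1).
\]
If $\cS_n\in\cE$, then $K_n\in\{1,n/2,n-1\}$. Since $\EE[L(\cT_n^*)]\sim n$, Equation~\eqref{eq:leaf} gives $\PP(\cS_n\in\cE)\le\PP(\cT_n^*\in\cE)+o(1)$. This proves the inequality, and with it the necessity of \eqref{eq:crit3}. \qed

\subsection{The optimal error (Proof of Theorem~\ref{te:rate})}

Put
\[
W_n=R_nZ_n=\sum_U\bw(U),\qquad X_n=W_n-Z_n=\sum_U\bw(U)\Big(1-\frac1{a(U)}\Big).
\]
The number $d=d(n)$ is prime, since $Z_{n,i}\ge Z_{n,d}$ for $i\mid d$. Lemma~\ref{le:growth} gives $W_n\sim Z_n=\theta_1^{n+o(n)}$ and $X_n\sim(d-1)Z_{n,d}=\theta_d^{n+o(n)}$. Once $R_n\le2$, Equation~\eqref{eq:tv} reads $\Delta_n=\PP(a(\cT_n^*)=1)X_n/W_n$. Hence $\Delta_n\sim X_n/Z_n$, as claimed.

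For large even $n$, we have $Z_{n,2}>0$ if and only if $n\equiv2\bmod2s$. This is automatic if $s$ is odd. If $n$ is odd, then so is $s$. Some odd index then has positive weight, and \eqref{eq:lower} gives $Z_{n,2}>0$ for large $n$. This proves the claim on $d(n)$. The value of $\limsup\Delta_n^{1/n}$ follows, because $\Delta_n\le R_n-1\le(\theta_2/\theta_1)^{n+o(n)}$ for all $n$.

It remains to prove optimality. The idea is that an attachment with $K_n\le n/2$ changes probabilities by a factor that is additive over the $d$ sectors of a tree, and such a factor cannot detect whether the sectors coincide. We may assume that $\dtv(\cU_n,\cS_n)\le\Delta_n\le X_n/W_n$. All sums below range over objects of positive weight and over $j$ with $c_j>0$.

Put $H(U)=W_n\sum_e\psi(V_e)$. By \eqref{eq:law}, $\PP(\cS_n=U)=\PP(\cU_n=U)H(U)/a(U)$. Writing $a=a(U)$, we have $|H-1|\le n(|H/a-1|+1-1/a)$. Hence
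\begin{equation}\label{eq:H}
\sum_U\bw(U)|H(U)-1|\le n\big(2W_n\,\dtv(\cU_n,\cS_n)+X_n\big)\le3nX_n.
\end{equation}
In $[F_1,\dots,F_d]$, the trees $V_e$ with at most $n/2$ vertices are exactly the fringe subtrees of the $F_i$. Let $F^v$ denote the fringe subtree of $F$ at the vertex $v$. Then
\[
H([F_1,\dots,F_d])=1+\sum_{i=1}^dh(F_i),\qquad h(F)=W_n\sum_{v\in F}\psi(F^v)-\frac1d.
\]

If $h_1,\dots,h_d$ are independent and identically distributed with mean $\bar h$, Jensen's inequality gives
\[
\EE\Big|\sum_ih_i\Big|\ge d|\bar h|\qquad\text{and}\qquad\EE\Big|\sum_ih_i\Big|\ge\EE|h_1|-(d-1)|\bar h|.
\]
So $\EE|h_1|\le2\,\EE|\sum_ih_i|$. We apply this with the $F_i$ drawn independently from $\scF_{m,j}$, with probabilities $\omega(F)/Y_j$, where $Y_j$ is the total weight of $\scF_{m,j}$. By uniqueness of the centroid, each tree arises from at most $n$ tuples $(j,F_1,\dots,F_d)$. So \eqref{eq:H} yields
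\begin{equation}\label{eq:h}
\sum_jc_jY_j^{d-1}\sum_{F\in\scF_{m,j}}\omega(F)|h(F)|\le6n^2X_n.
\end{equation}

Call $F\in\scF_{m,j}$ \emph{light} if $\omega(F)\le n^{-3}Y_j$, and let $\cE$ be the set of trees $[F,\dots,F]$ with $F$ light. Lightness depends only on the tree, and it implies $\omega(F)^d\le n^{-3}Y_j^{d-1}\omega(F)$. By \eqref{eq:orbit} and \eqref{eq:h},
\[
W_n\,\PP(\cS_n\in\cE)=\sum_j\frac{c_j}{jd}\sum_{F\text{ light}}\omega(F)^d\big(1+d\,h(F)\big)\le Z_{n,d}+\frac{6X_n}n.
\]
The trees with $d\mid a(U)$ have total weight at least $dZ_{n,d}$. For each $j\le n$, at most $n^3$ forests are not light. So Lemma~\ref{le:growth} gives
\[
W_n\,\PP(\cU_n\in\cE)\ge dZ_{n,d}-n^4\theta_{d+1}^{\,n+o(n)}=(d-o(1))Z_{n,d}.
\]
Subtracting, we obtain $\dtv(\cU_n,\cS_n)\ge(d-1-o(1))Z_{n,d}/W_n\sim\Delta_n$. \qed

\section{Proofs of the applications}\label{sec:proofapp}

Put $N=n-2$. If $\omega_0=1$ and $\omega_N>0$, summing over the degree classes gives
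\begin{equation}\label{eq:p}
\frac1{p_n}=\sum_{\bn}\frac{(N+1)!}{\omega_N}\prod_{k\ge0}\frac{\omega_k^{n_k}}{n_k!},
\end{equation}
where $\sum_kn_k=n$ and $\sum_kkn_k=N$. For $0\le j\le N-2$, the class with $n_1=j$ and $n_{N-j}=1$ contributes
\begin{equation}\label{eq:spider}
\binom{N+1}j\frac{\omega_1^j\,\omega_{N-j}}{\omega_N}.
\end{equation}

\subsection{The phase transition}

\begin{proof}[Proof of Theorem~\ref{te:phase}]
The estimate of \eqref{eq:p} adapts the argument for factorial weights in \cite[Thm.~2.4]{JJS}. Put $\lambda_k=k\omega_{k-1}/\omega_k$, so that $\omega_k=k!/(\lambda_1\cdots\lambda_k)$. Then $y_k:=\omega_k^{1/k}\sim k/(e\lambda_k)$. In particular $\omega_{N/2}^2/\omega_N=2^{-N+o(N)}$ for even $N$. Since $q_n\le n(1+\omega_{N/2}^2)/\omega_N$, we get $q_n\to0$.

Uniformly for $j\le\log^2n$, the term \eqref{eq:spider} is at least $(\lambda_n-o(1))^j/j!$. Hence $1/p_n\ge(1-o(1))e^{\lambda_n}$.

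For the upper bound, let $D$ be the largest index with $n_D>0$. For large $n$ we have $y_k\le y_N/5$ whenever $1\le k\le N/10$. So the classes with $D\le N/10$ contribute at most $n4^n5^{-N}=o(1)$ to \eqref{eq:p}.

Suppose that $D>N/10$. Set aside one vertex of degree $D+1$, and let $m_i$, $i\ge1$, count the remaining vertices of degree $i+1$. These numbers determine $\bn$. We have $\sum_iim_i=N-D$ and $n_0=D+1+\sum_i(i-1)m_i$. With $\bar\lambda=\max_{N/10<k\le N}\lambda_k=\lambda_n+o(1)$, it follows that
\[
\frac{\omega_D}{\omega_N}\le\frac{D!}{N!}\,\bar\lambda^{\,N-D},\qquad\frac{D!}{n_0!}\le\frac1{D+1}\prod_iD^{-(i-1)m_i}.
\]
As $m_i=0$ for $i>D$, the term in \eqref{eq:p} is at most
\[
\frac{N+1}{D+1}\prod_{i=1}^N\frac{u_i^{m_i}}{m_i!},\qquad u_i=\frac{\omega_i\bar\lambda^i}{\max(i,N/10)^{i-1}}.
\]
Here $u_1=\bar\lambda$. For $2\le i\le\sqrt n$ we have $u_i\le n(Ci\log n/n)^i$ with a constant $C$. For $\sqrt n<i\le N$ we have $\bar\lambda\le(2+o(1))\lambda_i$, so $u_i\le n((2+o(1))/e)^i$. Therefore $u:=\sum_{i=2}^Nu_i=o(1)$.

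The prefactor $(N+1)/(D+1)$ is always at most $10$. It is $1+o(1)$ if $m_1\le\log^2n$ and all other $m_i$ vanish. Hence
\[
\frac1{p_n}\le(1+o(1))e^{u_1}+10\Big(e^{u_1}(e^u-1)+\sum_{j>\log^2n}\frac{u_1^j}{j!}\Big)+o(1)=(1+o(1))e^{\lambda_n}.
\]
This proves $p_n\sim e^{-\gamma}n^{-\beta}$. By \eqref{eq:bias}, \eqref{eq:R} and \eqref{eq:tv}, the tree $\cU_n$ is the star with probability $np_n/(1+np_n)+o(1)$, and $\Delta_n=np_n/(1+np_n)-p_n+o(1)$. The remaining claims follow.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{co:fact}]
For every $\alpha>0$ we have $q_n\to0$, because $\omega_{N/2}^2/\omega_N=\binom N{N/2}^{-\alpha}$ for even $N$. For fixed $j$, the term \eqref{eq:spider} is asymptotic to $n^{j(1-\alpha)}/j!$.

If $\alpha<1$, choosing $j>1/(1-\alpha)$ gives $np_n\to0$, so Theorem~\ref{te:class}(1) applies. By \cite[Thm.~2.5]{JJS}, $t_m=((m-1)!)^\alpha\exp(O(m^{1-\alpha}))$. As $Z_n\le t_{n-1}$ by \eqref{eq:leaf}, we get $p_n\ge\exp(-O(n^{1-\alpha}))$. Theorem~\ref{te:all}(2) gives $\Delta_n\ge(n-2)p_n/10$ for large $n$.

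The case $\alpha=1$ is Theorem~\ref{te:phase} with $\beta=0$ and $\gamma=1$.

Let $\alpha>1$. Every class other than the star has $\prod_k(k!)^{n_k}\le N!/N$. Its term in \eqref{eq:p} is therefore at most $N^{1-\alpha}$ times its value for $\alpha=1$, and for $\alpha=1$ the sum is bounded. Together with the term $j=1$ of \eqref{eq:spider}, this gives $1-p_n=\Theta(n^{1-\alpha})$. So $\Delta_n=\Theta(n^{1-\alpha})$ by Theorem~\ref{te:all}(2), and \eqref{eq:crit2} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:growth}]
Start with all weights equal to $1$, and modify them one at a time. Let $B$ be the largest weight so far. The contribution $Z_n^\circ$ of the non-stars to $Z_n$ does not involve $\omega_k$ for $k\ge n-2$, and it satisfies $1/2\le Z_n^\circ\le(4B)^n$.

Choose $n$ larger than all previous choices and so large that $\sqrt n\,(4B)^n\le g(n-2)^{n-2}$. Set $\omega_{n-2}=\sqrt n\,Z_n^\circ$. Later modifications do not affect trees of this size. Along the chosen $n$ we have $p_n\sim n^{-1/2}\to0$. On the other hand, by \eqref{eq:R} the tree $\cU_n$ is the star with probability $(n-1)p_n/R_n\to1$.
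\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:unif}]
Here $\Phi_d(z)=1/(1-z)$, so
\[
Z_n=\frac1{n(n-1)}\binom{2n-3}{n-2},\qquad Z_{2m,2}=\frac1{2m}\binom{2m-2}{m-1},\qquad Z_{2m+1,2}=\frac1{2m}\binom{2m-1}m.
\]
The claim follows from Theorem~\ref{te:rate} and Stirling's formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} G.~Berzunza Ojeda and S.~Janson, \emph{The distance profile of rooted and unrooted simply generated trees}, Combin. Probab. Comput. 31 (2022), 368--410.

\bibitem{BK} M.~Bousquet-M\'elou and C.~Krattenthaler, \emph{Cyclic sieving phenomena for trees and tree-rooted maps}, arXiv:2512.18656.

\bibitem{J} S.~Janson, \emph{Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation}, Probab. Surv. 9 (2012), 103--252.

\bibitem{JJS} S.~Janson, T.~Jonsson and S.~\"O.~Stef\'ansson, \emph{Random trees with superexponential branching weights}, J. Phys. A 44 (2011), 485002. Numbering as in arXiv:1104.2810.

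\bibitem{RS} L.~Ramzews and B.~Stufler, \emph{Simply generated unrooted plane trees}, ALEA Lat. Am. J. Probab. Math. Stat. 16 (2019), 333--359. Numbering as in arXiv:1808.08140.

\bibitem{St} R.~P.~Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{S1} B.~Stufler, \emph{The continuum random tree is the scaling limit of unlabelled unrooted trees}, Random Structures Algorithms 55 (2019), 496--528.

\bibitem{S2} B.~Stufler, \emph{Probabilistic enumeration and equivalence of nonisomorphic trees}, Discrete Math. Theor. Comput. Sci. 27:3 (2025), \#18.

\bibitem{T} W.~T.~Tutte, \emph{The number of planted plane trees with a given partition}, Amer. Math. Monthly 71 (1964), 272--277.

\bibitem{W} M.~Wang, \emph{Scaling limits for a family of unrooted trees}, ALEA Lat. Am. J. Probab. Math. Stat. 13 (2016), 1039--1067.

\end{thebibliography}

\end{document}
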